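\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\title[Potentials of at most quadratic growth]{Energy-critical NLS with rough potentials of at most quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large-data solutions of
\[
i\partial_t u=[-\tfrac12\Delta+V]u\pm|u|^{4/(d-2)}u,\qquad x\in\R^d,\quad d\ge3.
\]
Jao proved global wellposedness when $V\ge\delta|x|^2$ is smooth and time-independent, with bounded derivatives of every order $\ge2$. For the defocusing equation we prove it for all real, locally integrable $V=V_1(t,x)+V_2(x)$ with $\nabla^2V_1\in L^1_{t,\mathrm{loc}}L^\infty_x$ and $V_2\in L^{d/2}+L^\infty$. For the focusing equation we reach the ground state threshold of the perturbed operator; on Jao's class this includes the endpoint energy. The condition on the Hessian is optimal: if it may grow at any prescribed rate, the theorem fails even for small data and short times.

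The proof uses no profile decomposition. A Hahn--Banach argument produces a solution of the potential-free equation, with different initial data, that shadows the given solution for a time depending only on its norm.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{nls}
i\partial_tu=(-\tfrac12\Delta+V)u+\mu|u|^{\frac4{d-2}}u,\qquad u(0)=u_0,
\end{equation}
on $\R^d$, $d\ge3$, with a real potential $V$ and with $\mu=1$ (defocusing) or $\mu=-1$ (focusing). Solutions are understood in the sense of distributions. Put $H=-\frac12\Delta+V$ and $2^*=\frac{2d}{d-2}$. The energy and the critical spacetime norm are
\[
E(u)=\int_{\R^d}\tfrac12|\nabla u|^2+V|u|^2+\mu\tfrac{d-2}{d}|u|^{2^*}\,dx,\qquad
S_I(u)=\int_I\int_{\R^d}|u|^{\frac{2(d+2)}{d-2}}\,dx\,dt .
\]
Jao \cite{J2} obtained global solutions, with bounds on $S_I(u)$ for compact $I$, for smooth time-independent potentials such that
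\begin{equation}\label{jao}
\partial^\alpha V\in L^\infty\ \text{ for }|\alpha|\ge2,\qquad V(x)\ge\delta|x|^2\ \text{ for some }\delta>0 .
\end{equation}

We show that only the case $|\alpha|=2$ of \eqref{jao} matters, and that local singularities of critical strength can be added. Our standing assumption is that $V=V_1(t,x)+V_2(x)$, with both parts real and measurable, and
\begin{gather}
|V_1(t,0)|+\rho(x)^{-1}|\nabla V_1(t,x)|+|\nabla^2V_1(t,x)|\le m(t)\quad\text{for some } m\in L^1_{\mathrm{loc}}(\R),\label{H1}\\
V_2\in L^{d/2}(\R^d)+L^\infty(\R^d).\label{H2}
\end{gather}
Here $\rho\ge1$ is a fixed Lipschitz weight. The data lie in the space $\Sigma$ with norm
\[
\|f\|_\Sigma^2=\|\nabla f\|_{L^2}^2+\|\rho f\|_{L^2}^2 .
\]
Every locally integrable $V_1$ with $\nabla^2V_1\in L^1_{t,\mathrm{loc}}L^\infty_x$ satisfies \eqref{H1} with $\rho=\langle x\rangle$, which gives the space used in \cite{J2}. If $V_1$ is time-independent, one may also take $\rho=\langle\nabla V_1\rangle$. Carles \cite{C3} showed that this weight is already needed for the linear flow to stay in $H^1$. If moreover $V_1$ is bounded below, then $|\nabla V_1|^2\lesssim V_1-\inf V_1$ by Taylor's formula, and one may take
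\begin{equation}\label{rhoE}
\rho=(1+V_1-\inf V_1)^{1/2}.
\end{equation}
In that case $\Sigma$ is the form domain $Q(H)$.

At small scales \eqref{nls} is modelled by the potential-free equation
\begin{equation}\label{free}
(i\partial_t+\tfrac12\Delta)v=\mu|v|^{\frac4{d-2}}v,\qquad v(0)=f\in\dot H^1(\R^d).
\end{equation}
Denote its energy by $E_\Delta$, and let $W=(1+\frac{2|x|^2}{d(d-2)})^{-(d-2)/2}$ be the ground state. We take the following as known.

\begin{thm}\label{thm:free}
If $\mu=1$, the solution of \eqref{free} is global and $S_\R(v)\le C(\|\nabla f\|_{L^2})$. If $\mu=-1$, $\|\nabla f\|_{L^2}\le\|\nabla W\|_{L^2}$ and $E_\Delta(f)\le E_\Delta(W)-\delta$ with $\delta>0$, the solution is global and $S_\R(v)\le C(\delta)$.
\end{thm}

The defocusing case is due to \cite{B,CKSTT,RV,V}. The focusing case is due to Kenig--Merle \cite{KM} for radial data in dimensions $3,4,5$. For general data it is due to Killip--Visan \cite{KV} when $d\ge5$, to Dodson \cite{D} when $d=4$, and to Su--Zhao \cite{SZ} when $d=3$. The bound $C(\delta)$ is a standard consequence of the finiteness of $S_\R(v)$ for all data below the threshold: if it failed, the compactness argument of \cite[Section 4]{KM} and \cite[Section 3]{KV} would produce such a solution with $S_\R(v)=\infty$. The recent preprint \cite{SZ} is needed below only when $\mu=-1$ and $d=3$.

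Our main result is the following.

\begin{thm}\label{thm:main}
Let $\mu=1$ and assume \eqref{H1} and \eqref{H2}. For every $u_0\in\Sigma$, equation \eqref{nls} has a unique solution $u\in C(\R;\Sigma)$. For every compact interval $I$,
\[
\sup_{t\in I}\|u(t)\|_\Sigma+S_I(u)\le C(I,\|u_0\|_\Sigma),
\]
and the map $u_0\mapsto u$ is continuous from $\Sigma$ to $C(I;\Sigma)$.
\end{thm}

This covers repulsive, saddle-shaped, partially confining, Stark and time-dependent quadratic potentials. To any of these one may add finitely many Coulomb singularities and an arbitrary bounded function of $x$. The exponent $d/2$ is the least Lebesgue exponent for which $\int V_2|f|^2$ is finite on $H^1$.

In the focusing case the threshold is set by the Sobolev constant of $H$.

\begin{thm}\label{thm:foc}
Let $\mu=-1$. Assume \eqref{H1} and \eqref{H2}, with $V_1$ time-independent and bounded below and with $\rho$ given by \eqref{rhoE}. Suppose that
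\[
\sigma:=\inf_{0\ne f\in\Sigma}\frac{\langle Hf,f\rangle}{\|f\|_{L^{2^*}}^2}>0,
\]
and put $E_H=\frac2d\sigma^{d/2}$ and $\lambda_0=\inf\operatorname{spec}H\ge0$. Let $u_0\in\Sigma$ satisfy
\[
\|u_0\|_{L^{2^*}}^{2^*}\le\sigma^{d/2},\qquad E(u_0)\le E_H,\qquad
\delta:=E_H-E(u_0)+\tfrac2d\lambda_0\|u_0\|_{L^2}^2>0 .
\]
Then \eqref{nls} has a unique solution $u\in C(\R;\Sigma)$, and $S_I(u)\le C(\|u_0\|_\Sigma,\delta)(1+|I|)$.
\end{thm}

Adding a constant to $V$ changes solutions only by a phase, and a large constant makes $\sigma$ positive. If $V\ge0$, then $E_H=E_\Delta(W)$ and $\sigma^{d/2}=\|W\|_{L^{2^*}}^{2^*}$, so the first condition on $u_0$ follows from $\|\nabla u_0\|_{L^2}\le\|\nabla W\|_{L^2}$. Under \eqref{jao} we also have $\lambda_0>0$. Theorem \ref{thm:foc} therefore contains the focusing result of \cite{J2} together with the endpoint $E(u_0)=E_\Delta(W)$.

It is natural to ask whether the bound on the Hessian can be dropped as well, at least for smooth confining potentials. It cannot be relaxed by any amount.

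\begin{thm}\label{thm:sharp}
Let $\mu=\pm1$, and let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a smooth time-independent potential with
\[
V(x)\ge\tfrac12|x|^2,\qquad \|\nabla^2V(x)\|_{\mathrm{op}}\le\omega(|x|),\qquad \partial^\alpha V\in L^\infty\ \text{ for }|\alpha|\ge3,
\]
and there are smooth data $u_0$ of arbitrarily small $Q(H)$ norm, such that for no $T>0$ does \eqref{nls} have a solution $u\in C([0,T];H^1)$ with $S_{[0,T]}(u)<\infty$.
\end{thm}

This theorem does not exclude weak solutions with infinite spacetime norm. Nor does it decide the case of particular superquadratic potentials such as $|x|^4$; see \cite{YZ} for subcritical results there.

For energy-subcritical powers, smooth potentials of at most quadratic growth were treated by Oh \cite{Oh} and by Carles \cite{C2,C3}, who allowed time dependence and imposed no lower bound. Theorem \ref{thm:main} extends that theory to the critical power. At the critical power, Killip--Visan--Zhang \cite{KVZ} handled $V=\pm\frac12|x|^2$ with radial data, and Jao \cite{J1} removed the radial assumption for the harmonic oscillator before proving the result quoted above. Miao--Zhang--Zheng \cite{MZZ} treated the Coulomb potential in $\R^3$. The inverse-square potential studied in \cite{KMVZZ} lies just outside \eqref{H2} and is not covered here.

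The proofs in \cite{J1,J2} rest on profile decompositions and induction on energy. We show instead that the lifespan is bounded below in terms of the norm of the data. This scheme was used for subcritical perturbations by Zhang \cite{Z} and Tao--Visan--Zhang \cite{TVZ}, and also in \cite{MZZ}. In those works the perturbation is a small forcing term on short intervals. Here $Vu$ need not even lie in $L^2$, and the argument has the following parts.
\begin{itemize}
\item \textbf{Removing the singular part.} We differentiate the equation with $(\kappa-\frac12\Delta+V_2)^{1/2}$ for large $\kappa$. This shows that $V_2$ has little effect on the linear flow in $H^1$ over short times.
\item \textbf{A generalized lens transform.} We follow the classical trajectories that start from rest, as in the WKB analysis of \cite{C3}. This trades the unbounded potential for a small second-order perturbation of $\Delta$.
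\item \textbf{Changing the initial data.} Such a perturbation still displaces the points at which a high-frequency wave focuses, so we do not compare solutions with equal data. We prove that the two flows give nearly the same Gram matrix on Littlewood--Paley bumps. The Hahn--Banach theorem then supplies new data, of no larger kinetic energy, whose free evolution concentrates in the same way. This is the main new step.
\item \textbf{Stability in a weak norm.} The resulting error is small only in a Besov space of negative order. We propagate it with an exotic Strichartz estimate, in the spirit of Tao--Visan \cite{TV}.
\end{itemize}

\subsection*{Outline of paper}
Section \ref{s:prelim} contains the linear estimates, and Section \ref{s:local} the local theory. Section \ref{s:compare} compares the linear flows with and without potential. The lifespan bound is proved in Section \ref{s:short}, and Theorems \ref{thm:main} and \ref{thm:foc} are deduced in Section \ref{s:global}. Section \ref{s:sharp} proves Theorem \ref{thm:sharp}.

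\section{Preliminaries}\label{s:prelim}

\subsection{Notation and basic estimates}
We abbreviate $\|f\|_{L^\beta}$ to $\|f\|_\beta$ and write $\langle f,g\rangle=\int f\bar g$. For $\beta<d$ let $1/\beta^*=1/\beta-1/d$. Fix a radial $\chi\in C_c^\infty(\{|x|<2\})$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Put $D=-i\nabla$, $P_{\le N}=\chi(D/N)$ and $P_N=P_{\le N}-P_{\le N/2}$. Sums and suprema in $N$ run over $2^{\mathbf Z}$.

Until Section \ref{s:sharp}, all time intervals lie in an arbitrary fixed compact interval $I_0$, and constants may depend on $d,V,\rho,I_0$. For an interval $I$ put
\[
\eps=|I|+\int_Im(t)\,dt .
\]
We call $I$ \emph{short} if $\eps$ is sufficiently small. Unless stated otherwise, $o(1)$ denotes a quantity that tends to zero with $|I|$, uniformly in the position of $I$ and in the functions involved. In particular $\eps=o(1)$. After mollifying $\rho$, which gives an equivalent weight, we may assume that $\nabla\rho$ and $\nabla^2\rho$ are bounded.

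Let $p=\frac4{d-2}$, $F(z)=\mu|z|^pz$ and $\cD u=(\nabla u,\rho u)$. A pair $(a_1,r_1)\in[2,\infty]^2$ is admissible if $\frac2{a_1}+\frac d{r_1}=\frac d2$. We mostly use the admissible pair of Cazenave--Weissler \cite{CW},
\[
a=p+2,\quad \frac1r=\frac12-\frac{d-2}{d^2},\qquad\text{for which}\qquad \frac1{a'}=\frac{p+1}a,\quad\frac1{r'}=\frac p{r^*}+\frac1r .
\]
Since $2<r<\min(d,2^*)$, we can fix another admissible pair $(\tilde a,\tilde r)$ with $r<\tilde r<\min(d,2^*)$. On $I\times\R^d$ define
\begin{gather*}
S^0=L^\infty_tL^2_x\cap L^2_tL^{2^*}_x,\qquad N^0=L^1_tL^2_x+L^2_tL^{\frac{2d}{d+2}}_x,\qquad Z=L^a_tL^{r^*}_x,\\
\|u\|_{S^1}=\|\cD u\|_{L^\infty_tL^2_x\cap L^{\tilde a}_tL^{\tilde r}_x},\qquad \|G\|_{N^1}=\|\cD G\|_{L^{a'}_tL^{r'}_x}.
\end{gather*}
By interpolation and Sobolev embedding, $\|u\|_{S^1}$ controls $\|\cD u\|_{L^a_tL^r_x}$, $\|u\|_Z$ and $S_I(u)$. H\"older's inequality gives
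\begin{equation}\label{nonlin}
\|F(u)\|_{N^1}\lesssim\|u\|_Z^p\|\cD u\|_{L^a_tL^r_x},\qquad
\|F(u)-F(v)\|_{L^{a'}_tL^{r'}_x}\lesssim(\|u\|_Z+\|v\|_Z)^p\|u-v\|_{L^a_tL^r_x}.
\end{equation}

We shall often split $V_2=V_2'+V_2''$, with $V_2''$ bounded and $\|V_2'\|_{d/2}$ as small as we wish. Let $V_0$ be the convolution in $x$ of $V_1$ with $\chi/\!\int\chi$, and put $H_0=-\frac12\Delta+V_0$. Since $\chi$ is even,
\begin{equation}\label{V0}
\|V_1(t)-V_0(t)\|_\infty+\|\nabla^kV_0(t)\|_\infty\le C_{d,k}\|\nabla^2V_1(t)\|_\infty\quad(k\ge2),\qquad|\nabla V_0|\lesssim m\rho .
\end{equation}
Commuting $x^\alpha\partial^\beta$ with the equation $i\partial_tu=H_0u$ shows that the norms $\|u\|_{(j)}=\sum_{|\alpha|+|\beta|\le j}\|x^\alpha\partial^\beta u\|_2$ obey
\begin{equation}\label{schw}
\Bigl|\frac d{dt}\|u\|_{(j)}\Bigr|\le C_{d,j}\Bigl(1+|\nabla V_0(t,0)|+\sum_{k=2}^{j+1}\|\nabla^kV_0(t)\|_\infty\Bigr)\|u\|_{(j)}.
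\end{equation}
The operator $H_0$ generates a unitary propagator $U(t,\tau)$ that preserves Schwartz space. For bounded $m$ this is due to Fujiwara \cite{F1,F2}. In general, replace $V_0$ by $V_01_{\{m(t)\le n\}}$; the corresponding solutions converge as $n\to\infty$ by \eqref{schw} and Duhamel's formula.

The dispersive estimate is also Fujiwara's when $m$ is bounded. For integrable $m$ we use the wave packet argument of Koch--Tataru \cite{KoT}.

\begin{lma}[Dispersive estimate]\label{l:disp}
If $|I|+\int_I\|\nabla^2V_1\|_\infty\,dt\le c_d$, then $\|U(t,\tau)\|_{L^1\to L^\infty}\le C_d|t-\tau|^{-d/2}$ for $t,\tau\in I$.
\end{lma}

\begin{proof}
By duality assume $\tau<t$, and put $\lambda=(t-\tau)^{1/2}\le1$. Replacing $V_0$ by $\lambda^2V_0(\tau+\lambda^2\cdot,\lambda\,\cdot)$ reduces us to $(\tau,t)=(0,1)$, with $\int_0^1\|\nabla^kV_0\|_\infty\,dt\le C_{d,k}c_d$ for $k\ge2$.

Let $g$ be an $L^2$-normalized Gaussian and $g_{y,\eta}(x)=e^{i\eta\cdot(x-y)}g(x-y)$. Let $x_t=x_t(y,\eta)$ solve $\ddot x_t=-\nabla V_0(t,x_t)$ with $x_0=y$ and $\dot x_0=\eta$. A direct computation gives
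\[
U(t,0)g_{y,\eta}(x)=e^{i\gamma(t)+i\dot x_t\cdot(x-x_t)}w(t,x-x_t),
\]
where $\gamma$ is real, $w(0)=g$, and $w$ solves the Schr\"odinger equation with potential
\[
V_0(t,x_t+z)-V_0(t,x_t)-z\cdot\nabla V_0(t,x_t).
\]
The gradient of this potential vanishes at $z=0$. Hence \eqref{schw} gives $|w(1,z)|\le C_d\langle z\rangle^{-d-1}$, uniformly in $(y,\eta)$. Since $f=(2\pi)^{-d}\iint\langle f,g_{y,\eta}\rangle g_{y,\eta}\,dy\,d\eta$, we obtain
\[
|U(1,0)f(x)|\le C_d\iint(|f|*g)(y)\,\langle x-x_1(y,\eta)\rangle^{-d-1}\,d\eta\,dy .
\]
For small $c_d$, Gronwall's inequality gives $\|\partial_\eta x_1-\mathrm{Id}\|\le\frac12$. So $\eta\mapsto x_1$ is bi-Lipschitz, and the integral is at most $C_d\|f\|_1$.
\end{proof}

\begin{lma}[Strichartz]\label{l:str}
Let $I\ni t_0$ be short, $u_0\in L^2$ and $G\in N^0$. The problem
\begin{equation}\label{lin}
(i\partial_t-H)u=G,\qquad u(t_0)=u_0
\end{equation}
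has a unique solution $u\in S^0$. It belongs to $C(I;L^2)$ and satisfies
\[
\|u\|_{S^0}\le C_d(\|u_0\|_2+\|G\|_{N^0}),\qquad\tfrac d{dt}\|u\|_2^2=2\im\langle G,u\rangle .
\]
The same holds for $H_0$. If $V_2=0$, it suffices that $|I|+\int_I\|\nabla^2V_1\|_\infty\,dt$ be small in terms of $d$.
\end{lma}

\begin{proof}
Consider first $H_0$. Testing against $U(\cdot,t)\psi$ with $\psi$ Schwartz shows that every solution is given by Duhamel's formula. The estimate follows from Lemma \ref{l:disp} and the Keel--Tao theorem \cite{KT}, and the identity follows by density. As in \cite{DPV}, the rest of the potential is a perturbation at the endpoint exponent:
\begin{equation}\label{pert}
\|(V-V_0)u\|_{N^0}\le\Bigl(C_d\int_I\|\nabla^2V_1\|_\infty\,dt+|I|\,\|V_2''\|_\infty+\|V_2'\|_{d/2}\Bigr)\|u\|_{S^0}.
\end{equation}
With a suitable splitting of $V_2$ the factor in parentheses is $o(1)$, so the contraction principle applies. The identity persists because $V-V_0$ is real.
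\end{proof}

\subsection{Derivatives adapted to the singular potential}
For large $\kappa\ge1$ let
\[
L=\kappa-\tfrac12\Delta+V_2,\qquad\Lambda=L^{1/2},\qquad\Lambda_0=(\kappa-\tfrac12\Delta)^{1/2},
\]
where $L$ is defined by its form on $H^1$. We take $\kappa$ so large that $L\ge1-\frac14\Delta$. With $R_\lambda=(L+\lambda)^{-1}$, the spectral theorem gives
\begin{equation}\label{sqrt}
\Lambda f=\frac1\pi\int_0^\infty(1-\lambda R_\lambda)f\,\frac{d\lambda}{\sqrt\lambda},\qquad f\in H^1 .
\end{equation}

\begin{lma}[Equivalence of norms]\label{l:equiv}
Let $\frac d{d-1}<\beta<d$. For large $\kappa$ and $f\in H^1\cap W^{1,\beta}$,
\[
\|(\Lambda-\Lambda_0)f\|_\beta\le c(\kappa)\|f\|_{W^{1,\beta}},\qquad\text{where }c(\kappa)\to0\text{ as }\kappa\to\infty .
\]
Moreover $\Lambda$ extends to an isomorphism $W^{1,\beta}\to L^\beta$, whose inverse agrees with $\Lambda^{-1}$ on $L^2\cap L^\beta$.
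\end{lma}

\begin{proof}
The convolution kernel of $\Lambda_0^{-1}$ is positive, is at most $C|x|^{1-d}$, and has integral $\kappa^{-1/2}$. By the Hardy--Littlewood--Sobolev inequality, $\Lambda_0^{-1}:L^\beta\to L^\beta\cap L^{\beta^*}$ is bounded uniformly in $\kappa$, and
\[
\|\Lambda_0^{-1}(|V_2|h)\|_\beta\lesssim(\|V_2'\|_{d/2}+\kappa^{-1/2}\|V_2''\|_\infty)\|h\|_{L^\beta\cap L^{\beta^*}} .
\]
So the norm of $\Lambda_0^{-1}|V_2|:L^\beta\cap L^{\beta^*}\to L^\beta$ tends to zero as $\kappa\to\infty$. The same is then true of the norm of $\mathcal K=\Lambda_0^{-1}|V_2|\Lambda_0^{-1}$ on $L^\beta$.

Let $R^0_\lambda=(\Lambda_0^2+\lambda)^{-1}$. The case $\beta=2$ justifies the expansion $R_\lambda=\sum_{k\ge0}R^0_\lambda(-V_2R^0_\lambda)^k$, which we insert in \eqref{sqrt}. All the free resolvents have positive kernels. In a term with $k\ge1$, bound the last one by $\lambda R^0_\lambda|f|\le\mathcal Mf$, where $\mathcal M$ is the maximal function. Bound the middle ones by $\Lambda_0^{-2}$, and integrate the first using $\frac1\pi\int R^0_\lambda\lambda^{-1/2}d\lambda=\Lambda_0^{-1}$. This yields the pointwise bound
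\[
|(\Lambda-\Lambda_0)f|\le\sum_{k\ge0}\mathcal K^k\Lambda_0^{-1}(|V_2|\mathcal Mf).
\]
The estimate follows, since $\|\mathcal Mf\|_{L^\beta\cap L^{\beta^*}}\lesssim\|f\|_{W^{1,\beta}}$.

Finally, the isomorphism $\Lambda_0^{-1}:L^\beta\to W^{1,\beta}$ is bounded uniformly in $\kappa$. Hence $\Lambda\Lambda_0^{-1}=1+(\Lambda-\Lambda_0)\Lambda_0^{-1}$ is inverted on $L^\beta$ and on $L^2$ by the same Neumann series.
\end{proof}

\begin{lma}[Commutator estimate]\label{l:comm}
For real $\phi\in W^{2,\infty}$ and $f\in H^1$, uniformly in large $\kappa$,
\[
\|[\Lambda,\phi]f\|_2\lesssim\|f\nabla\phi\|_2+\|\nabla^2\phi\|_\infty\|f\|_2 .
\]
\end{lma}

\begin{proof}
Write $R=R_\lambda$ and $\phi_j=\partial_j\phi$. On $L^2$ we have $\|R\|\le(1+\lambda)^{-1}$ and $\|\nabla R\|\lesssim(1+\lambda)^{-1/2}$. Since $[L,\phi]h=-\dv(h\nabla\phi)+\frac12h\Delta\phi$, formula \eqref{sqrt} gives
\[
\pi\langle[\Lambda,\phi]f,g\rangle=\int_0^\infty\Bigl(\sum_j\langle\phi_jRf,\partial_jRg\rangle+\tfrac12\langle(\Delta\phi)Rf,Rg\rangle\Bigr)\sqrt\lambda\,d\lambda .
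\]
Next, $\phi_jRf=R(\phi_jf)+R[L,\phi_j]Rf$, where $[L,\phi_j]h=-\frac12\dv(h\nabla\phi_j)-\frac12\nabla\phi_j\cdot\nabla h$. Thus $\|R[L,\phi_j]R\|\lesssim\|\nabla^2\phi\|_\infty(1+\lambda)^{-3/2}$. The expression in parentheses is therefore
\[
\sum_j\langle R(\phi_jf),\partial_jRg\rangle+O\bigl((1+\lambda)^{-2}\|\nabla^2\phi\|_\infty\|f\|_2\|g\|_2\bigr),
\]
and the error is integrable against $\sqrt\lambda\,d\lambda$. By operator monotonicity of the square root, $|D|\le2\Lambda$. Hence the $j$th main term is at most $2\|\Lambda^{1/2}R(\phi_jf)\|_2\|\Lambda^{1/2}Rg\|_2$. We conclude by Cauchy--Schwarz and the identity $\int_0^\infty\|\Lambda^{1/2}R_\lambda h\|_2^2\sqrt\lambda\,d\lambda=\frac\pi2\|h\|_2^2$.
\end{proof}

Let $V_1^n=\chi(x/n)V_1$, so that $|\nabla^2V_1^n|\lesssim m$ uniformly in $n$. For $\psi\in C_c^\infty$, the lemma shows that $[\Lambda,V_1^n(t)]\psi$ is bounded in $L^2$. It therefore converges weakly to $\cC(t)\psi:=\Lambda(V_1\psi)-V_1\Lambda\psi$, and
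\begin{equation}\label{Cbd}
\|\cC(t)\psi\|_2\lesssim m(t)\|\rho\psi\|_2 .
\end{equation}
We extend the antisymmetric operator $\cC(t)$ to $\rho^{-1}L^2$ by continuity.

\section{Local theory}\label{s:local}

\begin{prop}[Strichartz estimates in $\Sigma$]\label{p:lin}
Let $\kappa$ be large, $I$ short, $u_0\in\Sigma$ and $G\in N^1$. The solution of \eqref{lin} lies in $C(I;\Sigma)$ and satisfies
\begin{gather}
(i\partial_t-H)\Lambda u=\Lambda G+\cC u,\qquad(i\partial_t-H)(\rho u)=\rho G+\nabla\rho\cdot\nabla u+\tfrac12u\Delta\rho,\label{sys}\\
\|u\|_{S^1}\lesssim\|\Lambda u\|_{S^0}+\|\rho u\|_{S^0}\le C_\kappa(\|u_0\|_\Sigma+\|G\|_{N^1}).\label{S1}
\end{gather}
\end{prop}

\begin{proof}
The first inequality in \eqref{S1} follows from Lemma \ref{l:equiv}. For the rest we may assume, by density, that $u_0$ and $G$ are smooth and compactly supported.

Suppose first that $V_1\in L^1_tW^{2,\infty}_x$. The group $e^{-it(L-\kappa)}$ commutes with $\Lambda$. It is the solution operator of Lemma \ref{l:str} for the potential $V_2$: this holds on $H^1$ by uniqueness, and on $L^2$ by density. Iterating Duhamel's formula for this group gives $u\in C(I;H^1)$, $\Lambda u\in S^0$, and the first equation in \eqref{sys}. Multiplying \eqref{lin} by $\rho/(1+\nu\rho)$ and letting $\nu\downarrow0$ gives $\rho u\in S^0$ and the second equation. Lemmas \ref{l:str}--\ref{l:comm} now yield
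\[
\|\Lambda u\|_{S^0}+\|\rho u\|_{S^0}\le C_\kappa(\|u_0\|_\Sigma+\|G\|_{N^1})+C\eps(\|\Lambda u\|_{S^0}+\|\rho u\|_{S^0}),
\]
which proves \eqref{S1}. The constants depend on $V_1$ and $\rho$ only through \eqref{H1} and the bounds for $\nabla\rho$ and $\nabla^2\rho$.

In general, let $u^n$ solve \eqref{lin} with $V_1^n$ in place of $V_1$. These potentials satisfy \eqref{H1}, with $Cm$ in place of $m$, for the weights $\rho_n=\rho+n(1-\chi(2x/n))$. The first two derivatives of $\rho_n$ are bounded uniformly in $n$, and $\rho_n=\rho$ on the supports of $u_0$ and $G$ for large $n$. So $\Lambda u^n$ and $\rho_nu^n$ obey the bound in \eqref{S1} uniformly. In particular $(1-\chi(2x/n))u^n\to0$ in $S^0$. Also $\chi(2x/n)u^n$ solves \eqref{lin} up to an error $O(1/n)$ in $L^\infty_tL^2_x$. Thus $u^n\to u$ in $S^0$, and $u$ inherits \eqref{S1}. For $\psi\in C_c^\infty$,
\[
\langle[\Lambda,V_1^n]u^n,\psi\rangle=-\langle u^n,[\Lambda,V_1^n]\psi\rangle\to-\langle u,\cC\psi\rangle=\langle\cC u,\psi\rangle,
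\]
with domination by $Cm(t)$. Hence \eqref{sys} passes to the limit. Continuity of $\Lambda u$ and $\rho u$ in $L^2$ follows from \eqref{sys} and Lemma \ref{l:str}.
\end{proof}

\begin{prop}[Local wellposedness]\label{p:lwp}
Let $\mu=\pm1$. Data $u(t_0)\in\Sigma$ determine a unique maximal solution $u\in C((T_-,T_+);\Sigma)$ of the equation in \eqref{nls}. On compact subintervals $I\ni t_0$ we have $u\in S^1$ and
\begin{equation}\label{ZtoS}
\|u\|_{S^1(I)}\le C(\|u\|_{Z(I)})\|u(t_0)\|_\Sigma .
\end{equation}
If $T_+<\infty$ then $\|u\|_{Z([t_0,T_+))}=\infty$, and similarly for $T_-$. If solutions $u_n$ are bounded in $Z(I)$ and $u_n(t_0)\to u(t_0)$ in $\Sigma$, then $u_n\to u$ in $C(I;\Sigma)$.
\end{prop}

\begin{proof}
Fix a small $\eta>0$, and take an interval on which the linear solution has $\|\cD u_{\mathrm{lin}}\|_{L^a_tL^r_x}\le\eta$. By \eqref{nonlin} and Proposition \ref{p:lin}, the Duhamel map is a contraction on $\{\|\cD u\|_{L^a_tL^r_x}\le2\eta\}$ for the $L^a_tL^r_x$ metric. This gives existence. To prove \eqref{ZtoS}, divide $I$ into short intervals on which $\|u\|_Z$ is small. If $T_+$ and $\|u\|_{Z([t_0,T_+))}$ are both finite, then $F(u)\in N^1([t_0,T_+))$. So $u(t)$ converges in $\Sigma$ as $t\uparrow T_+$, and $u$ is not maximal.

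For uniqueness we argue as in \cite{CKSTT}. If $u,v\in C(I;\Sigma)$ are solutions, then $|u|^p+|v|^p\in C(I;L^{d/2})$. It is thus the sum of a bounded function and a function small in $L^\infty_tL^{d/2}_x$. As in \eqref{pert}, $\|F(u)-F(v)\|_{N^0}$ is an arbitrarily small multiple of $\|u-v\|_{S^0}$ on small subintervals, and Lemma \ref{l:str} applies.

For the last claim, \eqref{nonlin} and subdivision first give $u_n\to u$ in $S^0$. Write $\cD F(u)=\mathcal A(u)\cD u$, where $\mathcal A(z)$ is a real-linear map, continuous in $z$ and of size $O(|z|^p)$. The same subdivision gives
\[
\|u_n-u\|_{S^1}\lesssim\|u_n(t_0)-u(t_0)\|_\Sigma+\|(\mathcal A(u_n)-\mathcal A(u))\cD u\|_{L^{a'}_tL^{r'}_x}.
\]
Now $\mathcal A(u_n)-\mathcal A(u)$ is bounded in $L^{a/p}_tL^{r^*/p}_x$ and tends to zero locally in measure. It therefore tends to zero in $L^{a'}_tL^{r'}_x$ on compact sets. Approximating $\cD u$ in $L^a_tL^r_x$ by test functions finishes the proof.
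\end{proof}

\begin{lma}[Conservation laws]\label{l:cons}
Let $\mathcal E(u)=\|\Lambda u\|_2^2+\mu\frac{d-2}d\|u\|_{2^*}^{2^*}$. Solutions conserve $\|u\|_2$ and satisfy
\[
\tfrac d{dt}\mathcal E(u)=\im\langle u\nabla V_1,\nabla u\rangle,\qquad\tfrac d{dt}\|\rho u\|_2^2=2\im\langle\nabla\rho\cdot\nabla u,\rho u\rangle .
\]
If $V_1$ is time-independent and $|V_1|\lesssim\rho^2$, then $E(u)$ is conserved.
\end{lma}

\begin{proof}
We follow the method of Ozawa \cite{Oz}. The identity in Lemma \ref{l:str}, applied to $u$ and to \eqref{sys}, gives the claims about $\|u\|_2$ and $\|\rho u\|_2$. It also gives
\[
\tfrac d{dt}\|\Lambda u\|_2^2=2\im\langle\Lambda F(u)+\cC u,\Lambda u\rangle=\im\langle\nabla F(u),\nabla u\rangle+\im\langle u\nabla V_1,\nabla u\rangle .
\]
Here we used $\langle\Lambda f,\Lambda g\rangle=\frac12\langle\nabla f,\nabla g\rangle+\langle(\kappa+V_2)f,g\rangle$ and its consequence $2\im\langle\cC f,\Lambda f\rangle=\im\langle f\nabla V_1,\nabla f\rangle$. These extend from test functions to $W^{1,r'}\times W^{1,r}$ and to $\Sigma$, respectively.

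Next, $F(u)\in L^{a'}_tW^{1,r'}_x\cap L^2_{t,x}\cap C_tL^{2d/(d+2)}_x$, while $\Delta u,V_2u\in L^a_tW^{-1,r}_x$ and $V_1u\in L^1_tL^{2^*}_{x,\mathrm{loc}}$. We may thus pair the equation with $\chi(x/n)F(u)$, justifying the chain rule by mollification in $x$. The terms $Vu$ and $F(u)$ contribute nothing. Letting $n\to\infty$ gives
\[
\tfrac d{dt}\,\mu\tfrac{d-2}d\|u\|_{2^*}^{2^*}=-\im\langle\nabla F(u),\nabla u\rangle ,
\]
which proves the formula for $\mathcal E$. Finally, test $\partial_t|u|^2+\dv\im(\bar u\nabla u)=0$ against $\chi(x/n)V_1$. As $|V_1\nabla[\chi(x/n)]|\lesssim\rho1_{|x|\ge n}$, the limit is $\frac d{dt}\int V_1|u|^2=-\im\langle u\nabla V_1,\nabla u\rangle$. Hence $E$ is conserved.
\end{proof}

\section{Comparison of linear propagators}\label{s:compare}

In this section $I$ is short. To simplify notation we translate time so that $I=[0,T]$.

\subsection{A generalized lens transform}
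Let $X(t,y)$ solve $\ddot X=-\nabla V_0(t,X)$ with $X(0,y)=y$ and $\dot X(0,y)=0$. By \eqref{V0} and Gronwall's inequality,
\begin{equation}\label{flow}
|\dot X|+|X-y|\lesssim\eps\rho(y),\qquad|\partial_y^\alpha(X-y)|\lesssim_\alpha\eps\quad(|\alpha|\ge1).
\end{equation}
Hence $X(t,\cdot)$ is a diffeomorphism, $\rho(X)\sim\rho(y)$, and $J=\det\partial_yX=1+O(\eps)$. Define
\[
\varphi(t,y)=\int_0^t\tfrac12|\dot X|^2-V_0(\tau,X)\,d\tau,\qquad \cT(t)f(y)=J^{1/2}e^{-i\varphi(t,y)}f(X(t,y)).
\]
The operator $\cT(t)$ is unitary on $L^2$ and changes every $L^\beta$ norm by a factor $1+O(\eps)$. Also $\cT(0)$ is the identity. Integration by parts in $\tau$ gives $\nabla_y\varphi=(\partial_yX)^{\mathsf T}\dot X$, so by \eqref{flow}
\begin{equation}\label{Tgrad}
|\nabla\cT f-\cT\nabla f|\lesssim\eps\,|\cD f|\circ X .
\end{equation}

Define $\Phi$ by $\Phi(t,X)=\varphi$. Then $\nabla\Phi(t,X)=\dot X$ and $\partial_t\Phi+\frac12|\nabla\Phi|^2+V_0=0$. It follows that
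\[
e^{-i\Phi}(i\partial_t-H_0)(e^{i\Phi}k)=i(\partial_t+\nabla\Phi\cdot\nabla+\tfrac12\Delta\Phi)k+\tfrac12\Delta k .
\]
Since $\partial_tJ=J\,\Delta\Phi(t,X)$, the substitution $w=J^{1/2}k(t,X)$ turns the transport operator into $\partial_t$. By \eqref{flow}, it changes the coefficients of $\Delta$ by $O(\eps)$. That is,
\[
\cT(i\partial_t-H_0)\cT^{-1}=i\partial_t+\tfrac12\Delta+\mathcal P(t),\qquad\|\mathcal P(t)f\|_2\lesssim\eps\|f\|_{H^2}.
\]
Put
\[
\tilde U(t,\tau)=\cT(t)U(t,\tau)\cT(\tau)^{-1},\qquad Y(t,\tau)=\tilde U(t,\tau)-e^{\frac{i(t-\tau)\Delta}2}.
\]
The propagator $\tilde U$ is unitary and inherits the dispersive and Strichartz estimates of $U$. We have $Y(t,\tau)^*=Y(\tau,t)$, and Duhamel's formula gives
\begin{equation}\label{Yshort}
\|Y(t,\tau)f\|_2\lesssim\eps|t-\tau|\,\|f\|_{H^2}.
\end{equation}

\subsection{Gram matrices}
Let $\psi$ be the convolution kernel of $P_1$, and set $\psi_{N,x}(y)=N^{d/2}\psi(N(y-x))$. For $f\in L^2$ define
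\[
\|f\|_*=\sup_{N,x}|\langle f,\psi_{N,x}\rangle|=\sup_NN^{-d/2}\|P_Nf\|_\infty\lesssim\|f\|_2 .
\]

\begin{lma}\label{l:bumps}
Uniformly in $t,\tau\in I$, in $M,N$, and in $x,y$,
\[
|\langle Y(t,\tau)\psi_{M,y},\psi_{N,x}\rangle|\lesssim\eps^{1/2},\qquad\|Y(\cdot,t)\psi_{N,x}\|_{L^a(I;L^r)}=o(1).
\]
\end{lma}

\begin{proof}
In the first bound we may assume $M\le N$, by taking adjoints. If $M^2|t-\tau|\le\eps^{-1/2}$, apply \eqref{Yshort}. Otherwise the dispersive estimates for the two propagators give the bound $(MN|t-\tau|)^{-d/2}\le\eps^{d/4}$.

For the second bound, consider first the times $\tau$ with $N^2|t-\tau|\le\eps^{-1/2}$. There $Y(\tau,t)\psi_{N,x}$ is $O(\eps^{1/2})$ in $L^\infty L^2$ by \eqref{Yshort}, and $O(1)$ in $L^2L^{2^*}$ by Strichartz. Since $a>2$, interpolation makes it $o(1)$ in $L^aL^r$. At the remaining times the dispersive estimates give $\|Y(\tau,t)\psi_{N,x}\|_r^a\lesssim(N|t-\tau|)^{-2}$, whose integral over those times is $O(\eps^{1/2})$.
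\end{proof}

The next lemma takes the place of a profile decomposition.

\begin{lma}\label{l:HB}
Let $(\phi_j)$ and $(\phi_j')$ be families in a Hilbert space $\mathcal H$, indexed by the same set, such that $|\langle\phi_j,\phi_k\rangle-\langle\phi_j',\phi_k'\rangle|\le\eta^2$ for all $j,k$, where $\eta>0$. For every $h\in\mathcal H$ there is $h'\in\mathcal H$ with
\[
\|h'\|\le\|h\|,\qquad\sup_j|\langle h,\phi_j\rangle-\langle h',\phi_j'\rangle|\le\eta\|h\| .
\]
\end{lma}

\begin{proof}
For finitely supported $c=(c_j)$, expanding the square gives $\|\sum c_j\phi_j\|^2\le\|\sum c_j\phi_j'\|^2+\eta^2\|c\|_{\ell^1}^2$. Give $\mathcal H\oplus\ell^1$ the norm $\|f\|+\eta\|c\|_{\ell^1}$. The functional
\[
\Bigl(\sum c_j\phi_j',\,c\Bigr)\longmapsto\Bigl\langle\sum c_j\phi_j,\,h\Bigr\rangle
\]
is defined on a subspace and has norm at most $\|h\|$. By the Hahn--Banach theorem it extends to a functional $(f,c)\mapsto\langle f,h'\rangle+\sum c_j\beta_j$ with $\|h'\|\le\|h\|$ and $\sup|\beta_j|\le\eta\|h\|$. Now take $c$ to be a coordinate vector.
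\end{proof}

We can now prove the comparison result. The auxiliary function $g$ in it is needed only for Theorem \ref{thm:foc}.

\begin{prop}[Comparison]\label{p:comp}
Let $u$ solve \eqref{lin} on $I=[0,T]$ with $t_0=0$, and let $g\in H^3$. There is $f\in\dot H^1$ with $\|\nabla f\|_2\le\|\nabla(u_0-g)\|_2$ such that
\begin{equation}\label{comp}
\cT(t)u(t)=e^{\frac{it\Delta}2}(f+g)-i\int_0^te^{\frac{i(t-\tau)\Delta}2}\cT(\tau)G(\tau)\,d\tau+\zeta(t),
\end{equation}
where
\[
\sup_{t\in I}\|\nabla\zeta(t)\|_*\le o(1)\,(\|u_0\|_\Sigma+\|G\|_{N^1}+\|g\|_{H^3}).
\]
\end{prop}

\begin{proof}
Normalize the sum in parentheses to be $1$. Using \eqref{S1} with one fixed value of $\kappa$, we have $\|u\|_{S^1}\lesssim1$.

\emph{Step 1: removing $V-V_0$.} Let $u^0$ solve \eqref{lin} with $H_0$ in place of $H$. Proposition \ref{p:lin} also applies to the potential $V_0$, with $\Lambda_0$ in the role of $\Lambda$. For any large $\kappa$,
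\[
(i\partial_t-H_0)(\Lambda u-\Lambda_0u^0)=(\Lambda-\Lambda_0)G+(V-V_0)\Lambda u+\cC u-[\Lambda_0,V_0]u^0,
\]
and the initial value is $(\Lambda-\Lambda_0)u_0$. By Lemmas \ref{l:str} and \ref{l:equiv}, together with \eqref{pert}, \eqref{Cbd} and \eqref{S1},
\[
\|u-u^0\|_{L^\infty_tH^1_x}\lesssim\|\Lambda u-\Lambda_0u^0\|_{L^\infty_tL^2_x}+\|(\Lambda-\Lambda_0)u\|_{L^\infty_tL^2_x}\lesssim c(\kappa)+C_\kappa\,o(1).
\]
The left side does not depend on $\kappa$, so it is $o(1)$.

Let $z$ solve $(i\partial_t-H_0)z=\nabla G$ with $z(0)=\nabla u_0$. The function $\nabla u^0$ solves the same problem with the additional forcing $u^0\nabla V_0$, which is $O(\eps)$ in $L^1_tL^2_x$. Together with \eqref{Tgrad}, this gives
\begin{equation}\label{step1}
\|\nabla\cT u-\cT z\|_{L^\infty_tL^2_x}=o(1).
\end{equation}

\emph{Step 2: replacing the propagator.} We have
\[
\cT z(t)=\tilde U(t,0)\nabla(u_0-g)+\tilde U(t,0)\nabla g-i\int_0^t\tilde U(t,\tau)\cT\nabla G(\tau)\,d\tau .
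\]
Consider the families $\tilde U(0,t)\psi_{N,x}$ and $e^{-it\Delta/2}\psi_{N,x}$, indexed by $(t,N,x)$. By Lemma \ref{l:bumps}, their Gram matrices differ entrywise by $O(\eps^{1/2})$. Apply Lemma \ref{l:HB} to each component of $\nabla(u_0-g)$. We obtain a vector field $h\in L^2$ with
\[
\|h\|_2\le\|\nabla(u_0-g)\|_2,\qquad\sup_{t\in I}\|\tilde U(t,0)\nabla(u_0-g)-e^{\frac{it\Delta}2}h\|_*\lesssim\eps^{1/4}.
\]
For the second term, $\|Y(t,0)\nabla g\|_2\lesssim\eps$ by \eqref{Yshort}. For the third, Lemma \ref{l:bumps} gives
\[
\Bigl|\Bigl\langle\int_0^tY(t,\tau)\cT\nabla G\,d\tau,\psi_{N,x}\Bigr\rangle\Bigr|\le\|\cT\nabla G\|_{L^{a'}_tL^{r'}_x}\|Y(\cdot,t)\psi_{N,x}\|_{L^aL^r}=o(1).
\]
By \eqref{Tgrad} and the free Strichartz estimate, replacing $\cT\nabla G$ by $\nabla\cT G$ then costs $O(\eps)$ in $L^\infty_tL^2_x$. Combining these bounds with \eqref{step1},
\[
\sup_{t\in I}\Bigl\|\nabla\Bigl(\cT u-e^{\frac{it\Delta}2}g+i\int_0^te^{\frac{i(t-\tau)\Delta}2}\cT G\,d\tau\Bigr)-e^{\frac{it\Delta}2}h\Bigr\|_*=o(1).
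\]

\emph{Step 3: projecting onto gradients.} The orthogonal projection $\Pi=\nabla\Delta^{-1}\dv$ fixes gradients and commutes with $e^{it\Delta/2}$. It is bounded for $\|\cdot\|_*$, because its symbol is homogeneous of degree zero and smooth away from the origin. Apply $\Pi$ inside the last norm, and define $f\in\dot H^1$ by $\nabla f=\Pi h$.
\end{proof}

\section{A uniform lower bound for the lifespan}\label{s:short}

\begin{lma}[Stability]\label{l:stab}
There are $\theta,\vartheta,\gamma>0$, depending only on $d$, with the following property. Let $I=[0,T]$ and $g\in H^3$. Let $v,w,\zeta\in L^\infty(I;\dot H^1)$ have gradients bounded by $B$ in $L^\infty_tL^2_x\cap L^{\tilde a}_tL^{\tilde r}_x$, and suppose that
\[
w-v=\zeta+e^{\frac{it\Delta}2}g-i\int_0^te^{\frac{i(t-\tau)\Delta}2}[F(w)-F(v)]\,d\tau .
\]
Then
\[
\|w-v\|_Z\le C(B)\Bigl(\sup_{t\in I}\|\nabla\zeta(t)\|_*^\theta+T^{1/\gamma}\|g\|_{H^3}\Bigr)^\vartheta .
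\]
\end{lma}

\begin{proof}
Let $\nu=\min(1,p)$, which exceeds $\frac2d$. Fix $s\in(\frac2d,\nu)$ and put $\frac1\gamma=\frac1a-\frac{1-s}2=\frac s2-\frac1d>0$. With $\delta_yh=h(\cdot+y)-h$, we use the Besov seminorms
\[
[h]_\beta=\sup_{y\ne0}|y|^{-s}\|\delta_yh\|_\beta\sim\sup_NN^s\|P_Nh\|_\beta .
\]

\emph{Step 1: two interpolation inequalities.} Let $\theta=2(1-s)/d$ and $(a_1,r_1)=(1-\theta)(\gamma,r)$. Since $\frac2\gamma+\frac dr=\frac d2-(1-s)$, this pair is admissible, and $2<r_1<r$. From $\|P_Nh\|_r\le\|P_Nh\|_\infty^\theta\|P_Nh\|_{r_1}^{1-\theta}$ we get $[h]_r\lesssim\|\nabla h\|_*^\theta\|\nabla h\|_{r_1}^{1-\theta}$. Hence
\begin{equation}\label{int1}
\bigl\|[h]_r\bigr\|_{L^\gamma_t}\lesssim\sup_t\|\nabla h\|_*^\theta\ \|\nabla h\|_{L^{a_1}_tL^{r_1}_x}^{1-\theta}.
\end{equation}
Next let $s_1=\frac dr-\frac d{\tilde r}>0$, and define $\vartheta$ by $\vartheta(1-s)=(1-\vartheta)s_1$. Bernstein's inequality gives
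\[
\|P_Nh\|_{r^*}\lesssim\min(N^{1-s}[h]_r,\,N^{-s_1}\|\nabla h\|_{\tilde r}).
\]
Summing in $N$ and using $\frac\vartheta\gamma+\frac{1-\vartheta}{\tilde a}=\frac1a$, we obtain
\begin{equation}\label{int2}
\|h\|_Z\lesssim\bigl\|[h]_r\bigr\|_{L^\gamma_t}^\vartheta\|\nabla h\|_{L^{\tilde a}_tL^{\tilde r}_x}^{1-\vartheta}.
\end{equation}

\emph{Step 2: a Lipschitz estimate.} Fix a time, and put $h=w-v$ and $k=(\|\nabla v\|_r+\|\nabla w\|_r)^p$. We claim that
\begin{equation}\label{lip}
[F(w)-F(v)]_{r'}\lesssim k\,[h]_r .
\end{equation}
Write $F(w)-F(v)=\mathcal Bh$ with $\mathcal B=\int_0^1F'(v+\lambda h)\,d\lambda$, where $F'$ is the real differential. We have $|F'(z_1)-F'(z_2)|\lesssim|z_1-z_2|^\nu(|z_1|+|z_2|)^{p-\nu}$ and $\|\delta_yv\|_r\le|y|\,\|\nabla v\|_r$, and likewise for $w$. The H\"older and Sobolev inequalities give
\[
\|\mathcal B\|_{r^*/p}\lesssim k,\qquad\|\delta_y\mathcal B\|_{\beta_1}\lesssim|y|^\nu k,\qquad\tfrac1{\beta_1}=\tfrac p{r^*}+\tfrac\nu d .
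\]
Split $h=h_{\mathrm{lo}}+h_{\mathrm{hi}}$ at a dyadic frequency comparable to $1/|y|$. Since $0<s<\nu$, Bernstein's inequality gives
\[
\|h_{\mathrm{hi}}\|_r\lesssim|y|^s[h]_r,\qquad\|h_{\mathrm{lo}}\|_{\beta_2}\lesssim|y|^{s-\nu}[h]_r,\qquad\tfrac1{\beta_2}=\tfrac1r-\tfrac\nu d .
\]
Therefore
\[
\|\delta_y(\mathcal Bh)\|_{r'}\le\|\mathcal B\|_{r^*/p}\bigl(\|\delta_yh\|_r+2\|h_{\mathrm{hi}}\|_r\bigr)+\|\delta_y\mathcal B\|_{\beta_1}\|h_{\mathrm{lo}}\|_{\beta_2}\lesssim|y|^sk\,[h]_r,
\]
which is \eqref{lip}.

\emph{Step 3: iteration.} Let $n(t)=[w(t)-v(t)]_r$ and $n_0(t)=[\zeta(t)+e^{it\Delta/2}g]_r$. By \eqref{int1} and Sobolev embedding, $n\in L^\gamma$ and
\[
\|n_0\|_{L^\gamma}\le C(B)\sup_t\|\nabla\zeta\|_*^\theta+CT^{1/\gamma}\|g\|_{H^3}.
\]
The free propagator commutes with $\delta_y$. Its $L^{r'}\to L^r$ dispersive estimate and \eqref{lip} yield
\[
n(t)\le n_0(t)+C\int_0^t(t-\tau)^{-2/a}k(\tau)n(\tau)\,d\tau .
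\]
Here $1-\frac2a=\frac pa$ and $0<\frac1\gamma<\frac2a$. So the Hardy--Littlewood--Sobolev inequality gives, for $t_1<t_2$ in $I$,
\[
\|n\|_{L^\gamma(0,t_2)}\le\|n_0\|_{L^\gamma}+C\|k\|_{L^{a/p}}\|n\|_{L^\gamma(0,t_1)}+C\|k\|_{L^{a/p}(t_1,t_2)}\|n\|_{L^\gamma(0,t_2)}.
\]
As $\|k\|_{L^{a/p}}\lesssim B^p$, we can divide $I$ into $C(B)$ intervals on each of which the last term is absorbed. Thus $\|n\|_{L^\gamma}\le C(B)\|n_0\|_{L^\gamma}$, and \eqref{int2} completes the proof.
\end{proof}

\begin{prop}[Uniform lifespan]\label{p:life}
Assume \eqref{H1} and \eqref{H2}, let $A,\delta>0$, and let $t_0$ range over a compact set. There are $T,C>0$ with the following property. Let $\|u(t_0)\|_\Sigma\le A$. If $\mu=-1$, assume also that for some $g$ with $\|g\|_{H^3}\le A$,
\begin{equation}\label{gap}
\|\nabla(u(t_0)-g)\|_2\le\|\nabla W\|_2,\qquad E_\Delta(u(t_0)-g)\le E_\Delta(W)-\delta .
\end{equation}
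Then the solution exists on $[t_0-T,t_0+T]$, and its $S^1$ norm there is at most $C$.
\end{prop}

\begin{proof}
By time reversal it suffices to work forward in time. We again write $t_0=0$, and we put $g=0$ if $\mu=1$. Let $\mathcal F$ be the set of $f\in\dot H^1$ such that
\[
\|\nabla f\|_2\le A\quad(\mu=1),\qquad\|\nabla f\|_2\le\|\nabla W\|_2\ \text{ and }\ E_\Delta(f)\le E_\Delta(W)-\tfrac\delta2\quad(\mu=-1).
\]
By Theorem \ref{thm:free} and the free Strichartz estimates, the solutions of \eqref{free} with data in $\mathcal F$ satisfy $\|\nabla v\|_{S^0(\R)}+\|v\|_{Z(\R)}\le M$ for some $M=M(A,\delta)$. By Proposition \ref{p:lwp}, it is enough to show that $\|u\|_{Z(I)}=M+1$ is impossible when $I=[0,T']$ and $T'$ is small in terms of $A$ and $\delta$.

Suppose that this equality holds. Then $\|u\|_{S^1}+\|F(u)\|_{N^1}\le C(A,\delta)$ by \eqref{ZtoS} and \eqref{nonlin}. From now on $o(1)$ may depend on $A$ and $\delta$. Apply Proposition \ref{p:comp} with $G=F(u)$ to obtain $f$ and $\zeta$. Put $w=\cT u$, so that $\cT F(u)=J^{-p/2}F(w)$. By \eqref{flow} and \eqref{Tgrad}, the gradient of $(J^{-p/2}-1)F(w)$ is $o(1)$ in $L^{a'}_tL^{r'}_x$. Absorbing its Duhamel integral into $\zeta$, we get
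\[
w=e^{\frac{it\Delta}2}(f+g)-i\int_0^te^{\frac{i(t-\tau)\Delta}2}F(w)\,d\tau+\zeta,\qquad\sup_{t\in I}\|\nabla\zeta(t)\|_*=o(1).
\]
By \eqref{Tgrad}, $\nabla w$ is bounded by $C(A,\delta)$ in $L^\infty_tL^2_x\cap L^{\tilde a}_tL^{\tilde r}_x$. By this identity and the free Strichartz estimates, so is $\nabla\zeta$.

We check that $f\in\mathcal F$. This is clear if $\mu=1$. If $\mu=-1$, apply the refined Sobolev inequality \cite{GMO}
\[
\|h\|_{2^*}\lesssim\|\nabla h\|_2^{1-2/d}\|\nabla h\|_*^{2/d}
\]
to $\zeta(0)=u(0)-g-f$. It gives $\|f\|_{2^*}=\|u(0)-g\|_{2^*}+o(1)$. Since $\|\nabla f\|_2\le\|\nabla(u(0)-g)\|_2$, we have $E_\Delta(f)\le E_\Delta(u(0)-g)+o(1)$. So $f\in\mathcal F$ by \eqref{gap}.

Let $v$ solve \eqref{free} with data $f$. Lemma \ref{l:stab} gives $\|w-v\|_Z=o(1)$. Hence
\[
M+1=\|u\|_Z=(1+o(1))\|w\|_Z\le M+o(1),
\]
which is false for small $T'$.
\end{proof}

\section{Global wellposedness}\label{s:global}

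\begin{proof}[Proof of Theorem \ref{thm:main}]
When $\mu=1$, the quantity $\mathcal E(u)+\|\rho u\|_2^2$ controls $\|u\|_\Sigma^2$. By Lemma \ref{l:cons}, its derivative is $O((1+m(t))\|u\|_\Sigma^2)$. Gronwall's inequality bounds $\|u(t)\|_\Sigma$ by $C(I,\|u_0\|_\Sigma)$ on the part of the lifespan lying in a compact interval $I\ni0$. Iterating Proposition \ref{p:life} gives existence on $I$ and a bound for $\|u\|_{S^1(I)}$. Uniqueness and continuous dependence follow from Proposition \ref{p:lwp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:foc}]
Recall that $W$ optimizes the Sobolev inequality and that $\frac12\|\nabla W\|_2^2=\|W\|_{2^*}^{2^*}=\frac d2E_\Delta(W)$. Testing the definition of $\sigma$ on functions concentrating at a point gives
\begin{equation}\label{sigW}
\sigma^{d/2}\le\tfrac12\|\nabla W\|_2^2,\qquad E_H\le E_\Delta(W).
\end{equation}
Mass and energy are conserved by Lemma \ref{l:cons}. We claim that throughout the lifespan
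\begin{equation}\label{trap}
\|u(t)\|_{2^*}^{2^*}\le\sigma^{d/2}.
\end{equation}
By continuity it suffices to consider the case where equality holds at some time $t_1$. Then $E(u(t_1))\ge E_H$ by the definition of $\sigma$. So $E(u(t_1))=E_H$, and $Q=u(t_1)$ attains the infimum $\sigma$. Its Euler--Lagrange equation is $HQ=|Q|^pQ$. By uniqueness $u\equiv Q$, and \eqref{trap} holds. It follows that $\langle Hu,u\rangle\le\sigma^{d/2}$, and hence $\|u(t)\|_\Sigma\le A=A(\|u_0\|_2)$.

It remains to verify \eqref{gap} for $f=u(t)$, uniformly in $t$. Let $\eta>0$ be small. In the rest of this proof, $o(1)$ refers to $\eta\to0$ and is uniform for $\|f\|_\Sigma\le A$. The annuli $\{\eta N\le|\xi|\le N/\eta\}$ with $N=\eta^{-3j}$ and $1\le j\le\lceil A^2/\eta^2\rceil$ are disjoint. Choose one on which the $L^2$ norm of $\xi\hat f$ is at most $\eta$, and set $g=P_{\le N}f$ and $h=f-g$. Then
\[
\|g\|_{H^3}\le C(A,\eta),\qquad\|h\|_2=o(1),\qquad\|\nabla f\|_2^2=\|\nabla g\|_2^2+\|\nabla h\|_2^2+o(1).
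\]
Up to errors $O(\eta)$ in $\dot H^1$, the functions $g$ and $h$ equal $g'=1_{|D|<\eta N}f$ and $h'=1_{|D|>N/\eta}f$. By Sobolev embedding,
\[
\|g'h'\|_{\frac d{d-2}}\lesssim\|g'\|_{\dot H^{5/4}}\|h'\|_{\dot H^{3/4}}\le\eta^{1/2}A^2 .
\]
Since $\bigl||g+h|^{2^*}-|g|^{2^*}-|h|^{2^*}\bigr|\lesssim|gh|(|g|+|h|)^p$, we deduce that
\begin{equation}\label{dec}
\|f\|_{2^*}^{2^*}=\|g\|_{2^*}^{2^*}+\|h\|_{2^*}^{2^*}+o(1).
\end{equation}
Splitting $V_2=V_2'+V_2''$ and using $\|h\|_2=o(1)$ gives $\int V_2|f|^2=\int V_2|g|^2+o(1)$. For the Lipschitz weight \eqref{rhoE} we have $\|[\rho,P_{\le N}]\|_{L^2\to L^2}\lesssim1/N$, so $\|\rho g\|_2\le\|\rho f\|_2+o(1)$. Hence $\int V_1|g|^2\le\int V_1|f|^2+o(1)$. Altogether,
\[
E(f)\ge E(g)+E_\Delta(h)-o(1).
\]
By \eqref{trap} and \eqref{dec}, $\|g\|_{2^*}^p\le\sigma+o(1)$. Therefore
\[
E(g)\ge\langle Hg,g\rangle\bigl(1-\tfrac{d-2}d\sigma^{-1}\|g\|_{2^*}^p\bigr)\ge\tfrac2d\lambda_0\|f\|_2^2-o(1).
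\]
We conclude that $E_\Delta(h)\le E_H-\delta+o(1)$. Using \eqref{trap} and \eqref{dec} once more,
\[
\tfrac12\|\nabla h\|_2^2=E_\Delta(h)+\tfrac{d-2}d\|h\|_{2^*}^{2^*}\le\sigma^{d/2}-\delta+o(1).
\]
Fix $\eta=\eta(A,\delta)$ small. By \eqref{sigW}, condition \eqref{gap} holds with $\delta/2$ in place of $\delta$. The equation is autonomous, so Proposition \ref{p:life} applies at every time with the same $T$ and $C$. This proves the theorem.
\end{proof}

\section{The case of an unbounded Hessian}\label{s:sharp}

A concentrated wave in a harmonic well refocuses every half period. As Carles \cite{C1} showed in a semiclassical setting, each passage through the focus applies the nonlinear scattering operator to its profile. We add a lower order term to the well that undoes this distortion for one particular profile. That profile then recurs, and each recurrence adds a fixed amount to the spacetime norm.

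\begin{lma}\label{l:well}
Let $\phi\ne0$ be smooth, real, radial and supported in the unit ball $B$, with $\|\nabla\phi\|_2$ sufficiently small. Let $k\ge1$. There exist an integer $K$, numbers $\ell\ge1$ and $h_0>0$, and a real $b\in C_c^\infty(\R^d)$ with the following property. For $0<h<h_0$ put
\[
V_h(x)=\tfrac12h^2|x|^2+h\,b(hx),\qquad I=[0,K\pi/h].
\]
Suppose that $u\in C(I;H^1)$ satisfies $\|\nabla u\|_{L^\infty_tL^2_x}\le k$, and that on the ball $|x|<2\ell/h$ it solves \eqref{nls} with potential $V_h$ and data $\phi$. Then $S_I(u)>k$.
\end{lma}

\begin{proof}
Let $v$ solve \eqref{free} with data $\phi$. By the small data theory \cite{CW}, $v$ is global and bounded in $H^1$, $S_\R(v)\le1$, and $e^{-it\Delta/2}v(t)\to v_\pm$ in $L^2$ as $t\to\pm\infty$. By uniqueness, $v$ is radial and $v(-t)=\overline{v(t)}$. Hence $\hat v_\pm$ are radial and
\begin{equation}\label{modulus}
|\hat v_-|=|\hat v_+| .
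\end{equation}
Let $c=\|v\|_{L^2([0,1]\times B)}>0$. By H\"older's inequality there is $c'>0$ such that $\|w\|_{L^2([0,1]\times B)}\ge c/2$ implies $S_{[0,1]}(w)\ge c'$. Fix $K>k/c'$. Let $\delta>0$ be small in terms of $d,k,K,c$, as specified at the end of the proof. We shall choose $b$, $t_*$, $\ell$ and $h_0$, in this order, depending on $\delta$.

\emph{Step 1: the correction $b$.} Take a radial $f$ with $\hat f\in C_c^\infty$ and $\|f-v_+\|_2<\delta$. By \eqref{modulus}, $\hat v_-=e^{-i\pi d/2}e^{-i\Theta(|\xi|^2)}\hat v_+$ for a bounded measurable real function $\Theta$. Polynomials are dense in $L^2$ of any finite measure on a compact interval. So there is a real polynomial $P(z)=\sum c_jz^j$ with
\begin{equation}\label{mask}
\|e^{-i\pi d/2}e^{-iP(|D|^2)}f-v_-\|_2<2\delta .
\end{equation}
Choose a real radial $b\in C_c^\infty$ that equals $\sum_jc_j|\xi|^{2j}/\int_0^\pi\sin^{2j}\tau\,d\tau$ on a ball about the origin containing the support of $\hat f$. For $0\le\tau\le\pi$ let
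\[
f_\tau=\exp\Bigl(-i\int_0^\tau b(D\sin\tau')\,d\tau'\Bigr)f .
\]
These functions are radial and form a bounded subset of Schwartz space. Moreover $f_\pi=e^{-iP(|D|^2)}f$.

\emph{Step 2: between two foci.} Let $H_h=-\frac12\Delta+\frac12h^2|x|^2$ with $h\le1$, and put $z(t)=e^{-itH_h}f_{ht}$ for $0\le t\le\pi/h$. Heisenberg's equations give $e^{itH_h}hx\,e^{-itH_h}=hx\cos\tau+D\sin\tau$, where $\tau=ht$. Thus
\[
(i\partial_t+\tfrac12\Delta-V_h)z=h\,e^{-itH_h}\bigl[b(D\sin\tau)-b(hx\cos\tau+D\sin\tau)\bigr]f_\tau .
\]
Express $b$ by Fourier inversion, and use
\[
e^{i\xi\cdot(hx\cos\tau+D\sin\tau)}=e^{\frac i2h|\xi|^2\cos\tau\sin\tau}\,e^{ih\xi\cdot x\cos\tau}\,e^{i\xi\cdot D\sin\tau}.
\]
This shows that the bracket applied to $f_\tau$ is $O_\delta(h)$ in $L^2$. Hence
\begin{equation}\label{zerr}
\|(i\partial_t+\tfrac12\Delta-V_h)z\|_{L^1([0,\pi/h];L^2)}\le C_\delta h .
\end{equation}
Conservation of the oscillator energy and Mehler's formula give
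\[
\|z(t)\|_{H^1}\le C_\delta,\qquad\|z(t)\|_\infty\le C_\delta\min(t,\pi/h-t)^{-d/2}.
\]
Since $pd/2>1$, we can choose $t_*\ge1$, independent of $h$, such that on $I_*=[t_*,\pi/h-t_*]$
\begin{equation}\label{zsmall}
\|F(z)\|_{L^1(I_*;L^2)}\le\delta,\qquad S_{I_*}(z)\le1 .
\end{equation}
We also require that $\|v(\pm t_*)-e^{\pm it_*\Delta/2}v_\pm\|_2\le\delta$.

On even functions $e^{-i(\pi/h)H_h}=e^{-i\pi d/2}$. Therefore, as $h\to0$,
\[
z(t_*)\to e^{\frac{it_*\Delta}2}f,\qquad z(\pi/h-t_*)\to e^{-\frac{it_*\Delta}2}e^{-i\pi d/2}f_\pi\qquad\text{in }L^2 .
\]
Let $\tilde u$ be the $\pi/h$-periodic function equal to $v$ on $(-t_*,t_*)$ and to $z$ on $I_*$. For small $h$, its jumps are at most $4\delta$ in $L^2$, by \eqref{mask}. Moreover $S_I(\tilde u)\le2K$ and $\|\nabla\tilde u\|_{L^\infty_tL^2_x}\le C_\delta$.

\emph{Step 3: comparison in $L^2$.} Suppose that $S_I(u)\le k$. Put $\chi_h(x)=\chi(hx/\ell)$ and $g=\chi_h(u-\tilde u)$. Then $g(0)=0$, and between the jumps
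\[
(i\partial_t+\tfrac12\Delta-V_h)g=\chi_h[F(u)-F(\tilde u)]+[\tfrac12\Delta,\chi_h](u-\tilde u)-\chi_h\mathcal R,
\]
where $\mathcal R=(i\partial_t+\frac12\Delta-V_h)\tilde u-F(\tilde u)$.

We have $\|\nabla\chi_h\|_\infty+\|\Delta\chi_h\|_d\lesssim h/\ell$. So over one period, the commutator term has $L^1_tL^2_x$ norm $O((k+C_\delta)/\ell)$. Fix $\ell$ so large that this is at most $\delta$. On $I_*$, the $L^1_tL^2_x$ norm of $\mathcal R$ is at most $2\delta$ for small $h$, by \eqref{zerr} and \eqref{zsmall}. On $(-t_*,t_*)$ we have $\chi_h\mathcal R=-\chi_hV_hv$. This tends to zero in $L^1_tL^2_x$ as $h\to0$, because $\chi_hV_h$ is uniformly bounded and tends to zero pointwise. Finally, on any subinterval $I'$,
\[
\|\chi_h[F(u)-F(\tilde u)]\|_{L_{t,x}^{\frac{2(d+2)}{d+4}}}\le C_d\bigl(S_{I'}(u)+S_{I'}(\tilde u)\bigr)^{\frac2{d+2}}\|g\|_{L_{t,x}^{\frac{2(d+2)}d}} .
\]

The parabolic rescaling that takes $[0,\pi/h]$ to $[0,\pi]$ turns $V_h$ into $\frac12|x|^2+b(h^{1/2}x)$. For small $h$, the Hessian of this potential has norm at most $2$. By Lemma \ref{l:str}, the Strichartz estimates for $V_h$ on intervals of length at most $\pi/h$ then hold with a constant depending only on $d$. In particular the constant does not depend on $\delta$.

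Divide $I$ into $C(d,k,K)$ such intervals, with no jumps in their interiors, on each of which $S_{I'}(u)+S_{I'}(\tilde u)$ is small. Iterating the Strichartz estimate gives
\[
\|g\|_{L^\infty(I;L^2)}\le C(d,k,K)\,\delta\le c/2,
\]
where the last inequality is our choice of $\delta$. As $\chi_h=1$ on $B$, the $L^2$ norm of $u$ on $[j\pi/h,j\pi/h+1]\times B$ is at least $c/2$ for each $0\le j<K$. Thus $S_I(u)\ge Kc'>k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $\phi$ as in Lemma \ref{l:well}. For each $k\ge1$, apply the lemma to $\phi_k=2^{-k}\phi$ and $k$, and call the resulting objects $K_k,\ell_k,h_{0,k},b_k$. Put $\Omega_k=\max(\pi kK_k,20\ell_k)$. For large numbers $R_k$ with $R_{k+1}\ge2R_k$, let $x_k=(R_k,0,\dots,0)$ and define
\begin{gather*}
V^{(k)}(x)=R_k^2+\tfrac12\Omega_k^2|x-x_k|^2+\Omega_kb_k\Bigl(\frac{\Omega_k(x-x_k)}{R_k}\Bigr),\\
V(x)=\tfrac12|x|^2+\sum_{k\ge1}\chi\Bigl(\frac{\Omega_k(x-x_k)}{2\ell_kR_k}\Bigr)\bigl(V^{(k)}(x)-\tfrac12|x|^2\bigr).
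\end{gather*}
The $k$th summand is supported in $|x-x_k|\le R_k/5$, so the supports are disjoint. On its support $\frac12|x|^2\le\frac{18}{25}R_k^2$, so it is nonnegative for large $R_k$. It has the form $R_k^2\Psi_k(x/R_k)+\tilde\Psi_k(x/R_k)$, where $\Psi_k,\tilde\Psi_k\in C_c^\infty$ do not depend on $R_k$. Its derivatives of order $j$ are therefore bounded by $C_{k,j}R_k^{2-j}$.

Take $R_k$ so large that $\omega(R_k/2)\ge1+C_{k,2}$ and $C_{k,j}R_k^{2-j}\le1$ for $3\le j\le k$. Then $V$ has all the stated properties. Enlarging $R_k$ further, we also arrange that $h_k:=\Omega_k/R_k^2<\min(1,h_{0,k})$, and that $V\le2R_k^2$ on the ball $|x-x_k|\le1/R_k$.

For $k_0\ge1$ let
\[
u_0(x)=\sum_{k\ge k_0}R_k^{\frac{d-2}2}\phi_k(R_k(x-x_k)).
\]
This function is smooth. The $Q(H)$ norm of its $k$th term is $O(\|\phi_k\|_{H^1})$, so $\|u_0\|_{Q(H)}\lesssim2^{-k_0}$.

Suppose that $u\in C([0,T];H^1)$ solves \eqref{nls} with $S_{[0,T]}(u)<\infty$. Choose $k\ge k_0$ larger than $1/T$, $S_{[0,T]}(u)$ and $\|\nabla u\|_{L^\infty_tL^2_x}$, and put
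\[
u_k(t,x)=e^{it}R_k^{-\frac{d-2}2}u(R_k^{-2}t,\,x_k+R_k^{-1}x).
\]
This function is defined on $I=[0,K_k\pi/h_k]$, because $K_k\pi/h_k\le R_k^2/k\le R_k^2T$. On the ball $|x|<2\ell_k/h_k$ it solves \eqref{nls} with potential $\frac12h_k^2|x|^2+h_kb_k(h_kx)$ and data $\phi_k$. By scale invariance, $\|\nabla u_k\|_{L^\infty_tL^2_x}\le k$ and $S_I(u_k)\le k$. This contradicts Lemma \ref{l:well}.
\end{proof}

\end{document}
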